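\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[mathscr]{eucal}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\Pat}{\mathrm{Pat}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}

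\title{Homotopy coherent grid moves for Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the space of oriented Legendrian links in standard contact $\R^3$ is weakly homotopy equivalent to a CW complex whose vertices are the grid diagrams and whose edges are the grid moves that preserve the Legendrian type. The higher cells are indexed by explicit degenerate grid diagrams. This extends the theorem of Ozsv\'ath, Szab\'o and Thurston from path components to the entire homotopy type. As an application, we obtain a complete list of relations between Legendrian grid moves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Legendrian links are the links in $\R^3$ that are tangent to the plane field $\ker(dz-y\,dx)$. They can be encoded by \emph{grid diagrams}: collections of closed polygons in the plane whose edges are alternately horizontal and vertical, no two of them collinear. Cromwell \cite{Cro} and Dynnikov \cite{Dyn} proved that smooth isotopy of links is generated by a short list of moves on these diagrams. Ozsv\'ath, Szab\'o and Thurston \cite[Proposition 4.4]{OST} showed that Legendrian isotopy is generated by the commutations together with half of the stabilizations; see \cite{NT} for the version with planar diagrams that we use. In this article, a \emph{stabilization} is always a grid move that preserves the Legendrian type.

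The latter theorem describes the path components of the space $\cL$ of oriented Legendrian links. This space also has interesting higher homotopy. K\'alm\'an \cite{Kal} found loops of Legendrian knots that are contractible only as loops of smooth knots. For links in $S^3$, Fern\'andez, Mart\'inez-Aguinaga and Presas \cite{FMP} determined the homotopy types of the components of certain unknots and torus links; see also the later work of Fern\'andez and Min that is discussed there.

It is natural to ask whether grid diagrams describe all of $\cL$. Is every loop given by a sequence of moves? What are the relations between the moves, and the relations between the relations? Several results go in this direction. Dynnikov and Prasolov \cite{DP} realize every orientation preserving symmetry of a topological link by grid moves, and the graph of grid moves of a topological knot is studied in \cite{BCMT}. K\'alm\'an \cite{Kal} analyzes two-parameter families of Lagrangian projections, and \'Alvarez-Gavela \cite{AG} simplifies the cusp singularities of fronts in families of any dimension. To our knowledge, neither a model of $\cL$ by grid diagrams nor a complete set of relations between grid moves was known. We provide both. The corresponding questions for smooth and transverse links are not treated here.

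\subsection{Degenerate diagrams and homotopy coherence}

Halfway through a move, a grid diagram is degenerate. During a commutation, two edges become collinear. During a stabilization, a step is born at a marked point. In families, many edges may become collinear at once, and a whole monotone staircase may shrink to a point. In Section~\ref{sec.diagrams} we define a category
\[
\cG
\]
whose objects are grid diagrams with such degeneracies, and whose morphisms record how one diagram degenerates to another. Its definition is purely combinatorial.

\begin{thmintro}\label{thm.A}
The space $\cL$ is weakly homotopy equivalent to the classifying space $B\cG$.
\end{thmintro}

\noindent This is Theorem~\ref{thm.main} below. For the proof, we regard $dz-y\,dx$ as a connection over the $(x,y)$-plane and concentrate its curvature on the $x$-axis. The limiting form is
\[
dz-\sgn(y)\,dx,
\]
and its horizontal links have fronts of slope $\pm1$. Up to a rotation, these fronts are possibly degenerate grid diagrams.

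In Section~\ref{sec.rect} we show that passing to the limit does not change the homotopy type. The reason is that the concentration can be undone: curvature supported on a rapidly oscillating curve looks smooth to a given compact family of links. This use of oscillations is in the spirit of convex integration \cite{Gro}. In Section~\ref{sec.frames} we compare the limiting links with $\cG$. No classification of singularities of fronts is needed.

\subsection{The grid complex}

A smaller model is obtained by giving each vertex $p$ of a degenerate diagram a \emph{weight} $m_p$, the number of corners that may emerge from it. Monotone staircases also index the higher coherences for a pair of cancelling corners in Ruit's filtration of the free-living companionship \cite{Rui}. We will study them through the multiplicities of real roots of polynomials, a stratification considered by Arnold \cite{Arn}.

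\begin{thmintro}\label{thm.B}
The space $\cL$ is weakly homotopy equivalent to a CW complex with one cell of dimension
\[
\textstyle\sum_p m_p-\#\{\text{rows}\}-\#\{\text{columns}\}
\]
for every weighted diagram. Its vertices are the grid diagrams, and its edges are the commutations and stabilizations.
\end{thmintro}

\noindent We prove this as Theorem~\ref{thm.cells}. On path components, it recovers the theorem of Ozsv\'ath--Szab\'o--Thurston, which is not used in the proof.

\subsection{An application to loops of Legendrian links}

The $2$-cells of this complex can be listed by hand. This gives a combinatorial criterion for two Legendrian isotopies to be homotopic.

\begin{thmintro}\label{thm.C}
The fundamental groupoid of $\cL$ is equivalent to the groupoid generated by commutations and stabilizations of grid diagrams, subject to eight explicit families of relations, each involving at most six moves.
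\end{thmintro}

\noindent The relations are listed in Theorem~\ref{thm.relations}.

\subsection*{Conventions}
\begin{itemize}
\item We write $S$ for a disjoint union of $\ell\geq1$ copies of $\R/\Z$, and $G$ for its group of orientation preserving diffeomorphisms. These may permute the components. Spaces of smooth maps carry the $C^\infty$-topology.
\item The space of Legendrian embeddings $S\to\R^3$ is denoted by $\Leg(S)$, and $\cL$ is the disjoint union over $\ell$ of the quotients $\Leg(S)/G$. The quotient map is a principal bundle, being the restriction of the one for all embeddings \cite{BF}. Hence $\Leg(S)/G$ is weakly equivalent to the homotopy orbit space $\Leg(S)_{hG}$.
\item A space is called \emph{contractible} if it is weakly equivalent to a point. In particular, it is non-empty. Homotopical terms are applied to categories via their classifying spaces.
\item For $A,B\subset\R$, we write $A<B$ if $a<b$ for all $a\in A$ and $b\in B$.
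\end{itemize}

\section{Preliminaries on contractible choices}\label{sec.prelims}

We collect four standard tools. The first is a special case of a theorem of Galatius and Randal-Williams on topological flag complexes \cite[Theorem 6.2]{GRW}.

\begin{lemma}[Galatius--Randal-Williams]\label{lem.flag}
Let $X_0\to B$ be a surjective map that has a local section through every point of $X_0$. Let $\prec$ be a transitive relation on its fibers that is an open subset of $X_0\times_BX_0$, and write $X_k$ for the space of chains $W_0\prec\dots\prec W_k$. If every finite subset of a fiber has a common lower bound for $\prec$, then the map $\|X_\bullet\|\to B$ from the realization of this semisimplicial space is a weak equivalence.
\end{lemma}

\begin{lemma}\label{lem.convex}
Let $B$ be a metrizable space, $E$ a topological vector space, and $Y\subset B\times E$ a subspace. If $Y\to B$ has convex fibers and admits a section near every point of $B$, then it is a homotopy equivalence.
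\end{lemma}
\begin{proof}
A partition of unity produces a global section, and $Y$ retracts onto it by a fiberwise linear homotopy.
\end{proof}

\begin{remark}\label{rem.seeley}
We will mostly apply this to maps that restrict smooth functions to a finite union of closed arcs and points. Such a restriction has a continuous linear right inverse $e$ by Seeley's theorem \cite{See}. Suppose that the conditions imposed on the extension are open, and let $\xi$ be a solution over $b_0$. Then $b\mapsto\xi+e(b-b_0)$ is a section near $b_0$. In this situation it therefore suffices to check that the fibers are convex and non-empty.
\end{remark}

The next lemma is a well-known consequence of Smale's theorem on diffeomorphisms of the disc \cite{Sma} and the isotopy extension theorem with parameters \cite{Pal,Cer}; see \cite{Gra}.

\begin{lemma}\label{lem.arcs}
Let $M$ be a surface with corners that is homeomorphic to a closed half-plane. Suppose that finitely many disjoint embedded arcs in $M$ are given, each meeting $\partial M$ only in one of its ends, transversally and away from the corners. Suppose that they are grouped in pairs. Consider the space of systems of disjoint smoothly embedded parametrized arcs, one for each pair, that have this pair as their initial and final segments and otherwise avoid $\partial M$. This space is contractible if no two pairs of endpoints are linked in $\partial M$, and empty otherwise.
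\end{lemma}

\begin{lemma}\label{lem.faces}
Let $\Omega$ be an open subset of a finite-dimensional real vector space that is a union of faces of a finite arrangement of linear hyperplanes. Then $\Omega$ is weakly equivalent to the poset of the faces that it contains.
\end{lemma}
\begin{proof}
The open star of each of these faces is convex and contained in $\Omega$, so this follows from McCord's theorem \cite[Theorems 2 and 6]{McC}.
\end{proof}

\section{Degenerate grid diagrams}\label{sec.diagrams}

\subsection{Diagrams}

\begin{definition}
A \emph{prediagram} $D$ consists of a finite non-empty set $V(D)$ of \emph{vertices}, a fixed-point free permutation $p\mapsto p^+$ of this set, an injection $p\mapsto(u_p,v_p)\in\R^2$, and a \emph{sign} $\sigma_p\in\{-1,0,1\}$ for each vertex. The pairs $(p,p^+)$ are called \emph{edges}. We impose two conditions:
\begin{enumerate}
\item[(D1)] every edge is \emph{vertical} ($u_p=u_{p^+}$) or \emph{horizontal} ($v_p=v_{p^+}$), and every cycle contains edges of both types,
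\item[(D2)] $\sigma_p\neq0$ if $p$ is \emph{straight}, i.e.\ if the two edges at $p$ have the same type.
\end{enumerate}
The vertices that are not straight are called \emph{corners}. A \emph{column} is a non-empty level set of $u$ in $V(D)$, and a \emph{row} is a non-empty level set of $v$. The \emph{direction} of an edge is the sign of the increment of $u+v$ along it.
\end{definition}

We identify two prediagrams if there is a bijection between their vertices that preserves the permutation, the signs, and the order relations among the $u_p$ and among the $v_p$. Such a bijection is unique.

\begin{definition}
Let $\eta>0$ be very small. The \emph{span} of a vertical edge $(p,p^+)$ is the closed interval with endpoints
\[
v_p+\eta\sigma_p\quad\text{and}\quad v_{p^+}-\eta\sigma_{p^+}.
\]
The span of a horizontal edge is defined in the same way using $u$. A prediagram is called a \emph{diagram} if:
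\begin{enumerate}
\item[(D3)] the spans of two distinct vertical edges in the same column are either disjoint, or one lies in the interior of the other; and likewise for horizontal edges in the same row.
\end{enumerate}
\end{definition}

\begin{example}
The oriented planar grid diagrams are the diagrams in which all signs vanish and every row and column has exactly two vertices.
\end{example}

\begin{remark}\label{rem.sign}
Suppose that a straight vertex $p$ at height $c$ lies between vertical edges that run from height $a$ to $c$ and from $c$ to $b$. We do not require that $c$ lies between $a$ and $b$. Condition (D3) determines the sign of $p$: we have $\sigma_p=1$ precisely when $(a,c,b)$ is a cyclic permutation of an increasing triple.
\end{remark}

\subsection{Degenerations}

\begin{definition}
Let $D$ and $D'$ be prediagrams, and let $f:V(D)\to V(D')$ be a map that carries each cycle into a cycle. For an edge $e=(p,p^+)$, write $f(e)$ for the shortest forward path from $f(p)$ to $f(p^+)$. We say that $e$ is \emph{collapsed} if this path is empty. The map $f$ is a \emph{morphism} if:
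\begin{enumerate}
\item[(M1)] every edge of $D'$ occurs in exactly one path $f(e)$, and has the same type as $e$,
\item[(M2)] $u_p\leq u_q$ implies $u_{f(p)}\leq u_{f(q)}$, and likewise for $v$,
\item[(M3)] $\sigma_{f(p)}=\sigma_p$ whenever $\sigma_p\neq0$, and an edge that is collapsed to a vertex $r$ has direction $\sigma_r$.
\end{enumerate}
We write $\cG$ for the category of diagrams and their morphisms.
\end{definition}

Morphisms are closed under composition. For (M1), note that a path of edges of a single type never runs through a whole cycle. For (M3), note that if all edges of a non-empty path $f(e)$ have the same direction, then $e$ has this direction by (M2).

\begin{remark}\label{rem.fibers}
By (M1), a morphism is bijective on cycles, and it is cyclically monotone of degree one on each of them. Thus $f^{-1}(r)$ is a string of consecutive vertices, which forms a monotone staircase by (M3). It contains an odd number of corners if and only if $r$ is a corner. In particular, vertices outside the image of $f$ are straight. If $\sigma_r=0$, then $f^{-1}(r)$ is a single vertex of sign $0$.

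The following local pictures show four morphisms. All edges are oriented upwards or to the right.
\[
\begin{tikzpicture}[scale=.5,thick]
\draw (0,0)--(0,2);
\node at (1.2,1) {$\to$};
\draw (2.4,0)--(2.4,2); \fill (2.4,1) circle (4pt) node[right]{$\scriptstyle+$};
\node at (4.3,1) {$\leftarrow$};
\draw (5.3,0)--(5.3,1)--(5.9,1)--(5.9,2);
\draw (10,0)--(10,2)--(12,2);
\node at (12.7,1) {$\to$};
\draw (14,0)--(14,2)--(16,2); \fill (14,2) circle (4pt) node[below right]{$\scriptstyle+$};
\node at (16.7,1) {$\leftarrow$};
\draw (18,0)--(18,1.4)--(18.6,1.4)--(18.6,2)--(20,2);
\end{tikzpicture}
\]
\end{remark}

\section{Legendrian links and rectangular links}\label{sec.rect}

We now place Legendrian links in a family of horizontal links whose limiting member has rectangular fronts.

\begin{notation}
Let $Z$ be a standard Gaussian random variable. For $\varepsilon\geq0$, we set
\[
g_\varepsilon(y):=\mathbb{E}\,\sgn(y-\varepsilon Z).
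\]
Thus $g_0=\sgn$. For $\varepsilon>0$, the function $g_\varepsilon(y)=g_1(y/\varepsilon)$ is an increasing diffeomorphism $\R\to(-1,1)$. It converges pointwise to $g_0$ as $\varepsilon\to0$.
\end{notation}

\begin{definition}
Let $\cE$ be the space of triples $(\varepsilon,\gamma,z)$, where $\varepsilon\geq0$, $\gamma=(x,y):S\to\R^2$ is a smooth immersion, and $z:S\to\R$ is continuous, such that:
\begin{enumerate}
\item[(H1)] $y$ has finitely many zeros if $\varepsilon=0$,
\item[(H2)] the increment of $z$ along every arc $I\subset S$ equals $\int_Ig_\varepsilon(y)\,dx$,
\item[(H3)] $(\gamma,z):S\to\R^3$ is injective,
\item[(H4)] neither $u:=(x-z)/2$ nor $v:=(x+z)/2$ is constant on a component of $S$.
\end{enumerate}
We use the $C^\infty$-topology for $\gamma$ and the $C^0$-topology for $z$. The subspace on which the first coordinate is $\varepsilon$ is denoted by $\cE_\varepsilon$. The points of $\cE_0$ are called \emph{rectangular links}.
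\end{definition}

Note that $x=u+v$. Along a rectangular link we have
\begin{equation}\label{eq.uv}
du=0,\ \ dv=dx\ \text{ where }y>0,\qquad du=dx,\ \ dv=0\ \text{ where }y<0.
\end{equation}
So $(u,v)$ traces out a polygon with vertical and horizontal edges. By (H4), the function $y$ takes both signs on each component.

The goal of this section is the following result.

\begin{theorem}\label{thm.rect}
The $G$-equivariant maps
\[
\Leg(S)\longleftarrow\cE_1\longrightarrow\cE\longleftarrow\cE_0
\]
are weak equivalences. Here the first map sends $(\gamma,z)$ to $(x,g_1(y),z)$, and the others are the inclusions.
\end{theorem}

\subsection{Averaging}

\begin{construction}
Choose trigonometric polynomials $\omega_n$ of period $1$ that converge in measure on $(0,1)$ to the quantile function of $Z$, and set $w_n(x):=\omega_n(nx)$. Then $w_n$ is real analytic with period $1/n$. The distribution of its values over a period converges weakly to the law of $Z$.
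\end{construction}

\begin{lemma}\label{lem.average}
Suppose that $(x_j,y_j)\to(x,y)$ in $C^1(S,\R^2)$, that $(\delta_j,b_j)\to(\delta,b)$ in $[0,\infty)^2$, and that $n_j\to\infty$. Put $\varepsilon=(\delta^2+b^2)^{1/2}$. If $\varepsilon=0$, assume that $y$ has finitely many zeros. Then
\[
\int_Ig_{\delta_j}\bigl(y_j-b_jw_{n_j}(x_j)\bigr)\,dx_j\longrightarrow\int_Ig_\varepsilon(y)\,dx
\]
uniformly in the arc $I\subset S$.
\end{lemma}
\begin{proof}
The integrands are uniformly bounded, so it suffices to treat a fixed arc $I$. For $c\neq0$, consider the periodic function $h_{j,c}(s):=g_{\delta_j}(c-b_jw_{n_j}(s))$. Its mean is $\mathbb{E}\,\sgn(c-\delta_jZ-b_jZ_j)$, where $Z_j$ is independent of $Z$ and is distributed as the values of $w_{n_j}$. The variables $\delta_jZ+b_jZ_j$ converge in law to $\varepsilon Z$, which has no atom at $c$. Hence the mean tends to $g_\varepsilon(c)$. Since the period tends to $0$, a change of variables gives
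\begin{equation}\label{eq.mean}
\int_Jh_{j,c}(x_j)\,dx_j\longrightarrow g_\varepsilon(c)\int_Jdx
\end{equation}
for every closed arc $J$ on which $x'\neq0$.

Let $\eta>0$. We discard from $I$ a set on which $\int|dx|\leq\eta$ and that contains the zeros of $x'$, and also those of $y$ if $\varepsilon=0$. This can be done so that the rest is divided into finitely many closed arcs $J$ with $y(J)\subset(c_1,c_2)$, where $c_1,c_2\neq0$ depend on $J$ and $g_\varepsilon(c_2)-g_\varepsilon(c_1)\leq\eta$. For large $j$, monotonicity of $g_{\delta_j}$ shows that the integral over $J$ lies between those of $h_{j,c_1}(x_j)\,dx_j$ and $h_{j,c_2}(x_j)\,dx_j$. By \eqref{eq.mean}, the difference of the two integrals in the statement is asymptotically at most $2\eta+\eta\int_S|dx|$.
\end{proof}

The case $b_j=0$ says that $\int_Ig_\delta(y)\,dx$ depends continuously on $(\delta,x,y)$ at every point where (H1) holds.

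\subsection{A persistence result}

The following proposition allows us to trade the parameter $\varepsilon$ for the amplitude $b$ of an oscillation.

\begin{proposition}\label{prop.persist}
Let $K$ be a compact metrizable space and let $k\mapsto(\varepsilon_k,\gamma_k,z_k)$ be a map $K\to\cE$. For $\eta>0$, let $P_\eta$ be the space of all $(k,\tau,\delta,b)\in K\times[0,\eta]\times[0,\infty)^2$ such that
\[
\bigl|(\delta^2+b^2)^{1/2}-\varepsilon_k\bigr|\leq\eta,\qquad\text{and}\qquad(\delta,b)=(\varepsilon_k,0)\ \text{ if }\tau=0.
\]
For some $\eta>0$, there is a continuous map $F:P_\eta\to\cE$ with $F(k,\tau,\delta,b)\in\cE_\delta$ and $F(k,0,\varepsilon_k,0)=(\varepsilon_k,\gamma_k,z_k)$.
\end{proposition}
\begin{proof}
Let $\gamma_k^\tau$ be the result of applying the heat flow of $S$ to $\gamma_k$ for time $\tau$. It depends continuously on $(k,\tau)$ and is real analytic for $\tau>0$. Let $\nu_k^\tau$ be its velocity rotated counterclockwise by a right angle, and put
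\[
\gamma_{k,\tau,a}:=\gamma_k^\tau+a\nu_k^\tau.
\]
There are $a_0,\eta_0>0$ such that $(t,a)\mapsto\gamma_{k,\tau,a}(t)$ is an orientation preserving local diffeomorphism on $S\times[-a_0,a_0]$ for all $k$ and all $\tau\leq\eta_0$. For $p=(k,\tau,\delta,b)\in P_{\eta_0}$ and $n\geq1$, let $\tilde\gamma_{p,n,a}$ be the composite of $\gamma_{k,\tau,a}$ with the shear
\[
(x,y)\mapsto(x,y-bw_n(x)).
\]
If $\tau>0$, this is an analytic immersion. It then meets the $x$-axis finitely often, as an immersed circle cannot lie in a line.

Fix a component $C$ of $S$, and let $A_{p,n}(a)$ be the integral of $g_\delta(y)\,dx$ along $\tilde\gamma_{p,n,a}|C$. For $\delta>0$ and $a_1<a_2$, Stokes' theorem gives
\[
A_{p,n}(a_2)-A_{p,n}(a_1)=\int_{\R^2}N(x,y)\,g_\delta'(y)\,dx\,dy,
\]
where $N$ counts preimages in the annulus $C\times(a_1,a_2)$. Letting $\delta\to0$ as well, we see that $A_{p,n}$ is always non-decreasing. Moreover, $A_{p,n}(a_1)=A_{p,n}(a_2)$ is only possible if $\delta=0$ and the image of this annulus, which is open, misses the $x$-axis.

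Suppose that a zero $a$ of $A_{p,n}$ has been chosen for each component, and use these zeros to form $\tilde\gamma_{p,n,a}$. Then $g_\delta(y)\,dx$ has a primitive $\tilde z$ along this curve. We normalize it to agree with $z_k$ at a base point of each component. Our candidate for $F(p)$ is $(\delta,\tilde\gamma_{p,n,a},\tilde z)$, which satisfies (H1) and (H2).

\emph{Claim.} Let $p_j\in P_{\eta_0}$ converge to $(k,0,\delta,b)$ with $\delta^2+b^2=\varepsilon_k^2$. Suppose that either $n_j\to\infty$, or $n_j$ is constant and $b=0$. Then $A_{p_j,n_j}$ has a zero for large $j$. For any choice of zeros $a_j$, we have $a_j\to0$ and $\tilde z_j\to z_k$ uniformly.

To prove this, consider first the function $A$ that belongs to the point $(k,0,\varepsilon_k,0)$. It vanishes at $0$. It has the sign of $a$ at every $a\neq0$, since $\gamma_k|C$ visits both sides of the $x$-axis if $\varepsilon_k=0$. By Sard's theorem, there are arbitrarily small $a^-<0<a^+$ for which $\gamma_{k,0,a^\pm}$ is transverse to the $x$-axis. Lemma~\ref{lem.average} shows that $A_{p_j,n_j}(a^\pm)\to A(a^\pm)$. (When $n_j$ is constant, apply the lemma with amplitude zero to the sheared curves.) So for large $j$, all zeros of $A_{p_j,n_j}$ lie in $(a^-,a^+)$. There is at least one, because $A_{p_j,n_j}$ is continuous if $\tau_j>0$ and vanishes at $0$ if $\tau_j=0$. Thus $a_j\to0$, and $\gamma_{k_j,\tau_j,a_j}\to\gamma_k$. A second application of Lemma~\ref{lem.average} gives $\tilde z_j\to z_k$, which proves the claim.

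In the situation of the claim, the maps $(\gamma_{k_j,\tau_j,a_j},\tilde z_j)$ converge uniformly to an injective map. Their first components converge in $C^1$ to an immersion, so they are eventually injective on all arcs of some fixed length. Hence these maps satisfy (H3) and (H4) for large $j$. The shear is a bijection that preserves $x$, so the candidate for $F(p_j)$ lies in $\cE$. The zeros are also unique for large $j$. Otherwise we could choose $a_j$ in the interior of an interval of zeros. Then $\delta_j=0$ and a component would miss the $x$-axis, contradicting (H4).

It follows that there are $\eta$ and $n$ such that, for all $p\in P_\eta$, the zeros exist, are unique, and yield a point $F(p)\in\cE$. Indeed, counterexamples $p_j\in P_{1/j}$ for $n_j=j$ would have a subsequence as in the claim. The claim with constant $n_j$ shows that $F$ is continuous at the points with $\tau=0$. Where $\tau>0$, the function $A_{p,n}(a)$ is jointly continuous in $(p,a)$. Its unique zero in $[-a_0,a_0]$ is then continuous in $p$, and so is $F$.
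\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rect}]
Condition (H4) is automatic for $\varepsilon>0$, since $|g_\varepsilon|<1$. So the first map is a homeomorphism onto the space of Legendrian embeddings in the slab $|y|<1$. The contactomorphisms $(x,y,z)\mapsto(x,\lambda y,\lambda z)$ with $0<\lambda\leq1$ preserve this subspace and push any compact family into it. Thus the first map is a weak equivalence.

Let $\cE_{>0}\subset\cE$ be the subspace where $\varepsilon>0$. Rescaling $y$ identifies it with $(0,\infty)\times\cE_1$. It remains to show that $\cE'\to\cE$ is a weak equivalence for $\cE'=\cE_{>0}$ and for $\cE'=\cE_0$. Let $K$ be a disc, and apply Proposition~\ref{prop.persist} to a map of pairs $(K,\partial K)\to(\cE,\cE')$. We first follow the homotopy $F(k,\tau,\varepsilon_k,0)$ from $\tau=0$ to $\tau=\eta$. In the two cases, we then continue with
\[
F(k,\eta,\varepsilon_k+\theta,0),\quad0\leq\theta\leq\eta,\qquad\text{and}\qquad F(k,\eta,\varepsilon_k\cos\theta,\varepsilon_k\sin\theta),\quad0\leq\theta\leq\pi/2,
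\]
respectively. These are homotopies of pairs that end in a map to $\cE'$.
\end{proof}

\section{Rectangular links and homotopy coherence}\label{sec.frames}

This section is devoted to the proof of Theorem~\ref{thm.A}. Let $\cG_\ell\subset\cG$ be the full subcategory of diagrams with $\ell$ cycles, so that $\cG$ is the disjoint union of the $\cG_\ell$.

\begin{theorem}\label{thm.main}
There is a zigzag of weak equivalences between $\Leg(S)/G$ and $B\cG_\ell$.
\end{theorem}

\subsection{Frames}

A frame expresses that a rectangular link is close to one with a given diagram.

\begin{definition}
Let $D$ be a prediagram. A \emph{system of windows} of type $D$ is a family of disjoint subsets $I_p\subset S$, for $p\in V(D)$, that meets every component of $S$ and in which $I_{p^+}$ is the next window after $I_p$. The window $I_p$ is a point if $\sigma_p=0$, and a closed arc of positive length otherwise. The open arc from $I_p$ to $I_{p^+}$ is called the \emph{gap} of the edge $(p,p^+)$.

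Given a rectangular link $(\gamma,z)$, the \emph{box} of $p$ is
\[
B_p:=x(I_p)\times[-2h_p,2h_p],\qquad h_p:=\textstyle\max_{I_p}|y|.
\]
The system is a \emph{frame} for $(\gamma,z)$ if the following hold:
\begin{enumerate}
\item[(F1)] We have $y>0$ on the gaps of vertical edges and $y<0$ on the gaps of horizontal edges. Moreover, $y\neq0$ at the endpoints of $I_p$ if $\sigma_p\neq0$.
\item[(F2)] On $I_p$, we have $y'\neq0$ if $\sigma_p=0$, and $\sigma_px'>0$ otherwise.
\item[(F3)] If $u_p<u_q$, then $u(I_p)<u(I_q)$, and likewise for $v$. If $p$ and $q$ share a row or a column and $u_p+v_p<u_q+v_q$, then $x(I_p)<x(I_q)$.
\item[(F4)] For each column, $\gamma$ is injective on the union of the gaps of its vertical edges, and the image of this union misses the boxes of its vertices. The same holds for rows and horizontal edges.
\end{enumerate}
\end{definition}

If $\sigma_p=0$, then $p$ is a corner. So $I_p$ is a simple zero of $y$, and $B_p$ is a point of the $x$-axis.

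\begin{remark}\label{rem.unlinked}
For a column $c$, let $M_c$ be the closure of the complement of its boxes in the upper half-plane. The boxes are disjoint by (F3), so $M_c$ is homeomorphic to a half-plane. The gaps of the vertical edges of $c$ give disjoint arcs in $M_c$. By (F2) and (F3), their ends occur on $\partial M_c$ in the same order as the ends of the spans of these edges. Thus (D3) says precisely that the pairs of ends are unlinked, for all columns and likewise for all rows. In particular, the type of a frame is always a diagram.
\end{remark}

\begin{definition}
For systems of windows $W$ and $W'$ of types $D$ and $D'$, we write $W\prec W'$ if every window of $W$ either lies in the interior of a window of $W'$ or coincides with a one-point window of $W'$, and the resulting map $V(D)\to V(D')$ is a morphism.

Let $X_k$ be the space of rectangular links together with a chain of frames $W_0\prec\dots\prec W_k$. It is topologized so that the types are locally constant and the endpoints of the windows vary continuously.
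\end{definition}

\begin{lemma}\label{lem.resolution}
The map $\|X_\bullet\|\to\cE_0$ is a weak equivalence.
\end{lemma}
\begin{proof}
We check the hypotheses of Lemma~\ref{lem.flag}. A frame extends to nearby links by keeping the windows of positive length fixed and moving the others along with the simple zeros of $y$. Conditions (F1)--(F3) persist. So does (F4): the closures of the gaps in question are mapped to disjoint embedded arcs, which meet the boxes only at their ends and leave a non-degenerate box transversally through a vertical side. The relation $\prec$ is transitive. It is open because a simple zero stays isolated under perturbation.

Now let $(\gamma,z)$ be a rectangular link. Define a prediagram $D$ whose vertices are the zeros $t$ of $y$, in their cyclic order, placed at $(u(t),v(t))$. These positions are distinct by (H3), and (D1) follows from \eqref{eq.uv} and (H4). A simple zero receives the sign $0$. At any other zero we have $x'\neq0$, and we use the sign of $x'$. Take the simple zeros and small arcs around the other zeros as windows.

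If the arcs are small enough, then (F1)--(F3) hold. The function $u$ is constant on the union of the vertices and the vertical edges of a column, so $\gamma$ is injective on this compact set by (H3). Hence the only points of this set that are mapped near a vertex lie near that vertex in $S$. If the vertex has non-zero sign, then $x$ is monotone there, so the gaps miss its box. This gives (F4), and we have constructed a frame $W$.

Let $W'$ be any other frame for $(\gamma,z)$. By (F1) and (F2), each zero of $y$ lies in the interior of a window of $W'$, or is a simple zero that forms a window of $W'$. So the windows of $W$ are nested in those of $W'$ once they are small enough. For the induced map, (M1) follows from (F1), (M2) from (F3), and (M3) from (F2). Thus $W\prec W'$, and this can be achieved for finitely many $W'$ at once.
\end{proof}

\subsection{Realizing chains of diagrams}

The main ingredient for Theorem~\ref{thm.main} is that a chain of degenerations can be realized by a link in an essentially unique way.

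\begin{proposition}\label{prop.realize}
Let $D_0\to\dots\to D_k$ be a chain of morphisms of prediagrams such that $D_k$ is a diagram. Fix systems of windows $W_0\prec\dots\prec W_k$ that induce this chain. Then the space $X\subset\cE_0$ of rectangular links for which all $W_i$ are frames is contractible.
\end{proposition}
\begin{proof}
We call the windows of $W_0$ \emph{inner} and those of $W_k$ \emph{outer}. The endpoints of all windows, including the one-point windows, are called \emph{marks}. Let $T$ be the union of the outer windows. By Remark~\ref{rem.fibers}, every one-point window is inner. Note also that (F1) for $W_0$ implies (F1) for all $W_i$.

We will forget the data of a link in several steps. Let $Y$ be the space of triples $(x,y,z)$ of functions on $T$, with $x,y$ smooth and $z$ continuous, such that:
\begin{itemize}
\item (H1) and (H2) hold on $T$ with $\varepsilon=0$, and $y$ vanishes at the one-point windows,
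\item (F1)--(F3) hold on $T$ for every $W_i$, where (F2) is omitted at isolated points of $T$,
\item $u$ (resp.\ $v$) has the same value at both ends of the gap of each vertical (resp.\ horizontal) edge of $D_k$.
\end{itemize}
For small $\rho>0$, let $T_\rho$ be the closed $\rho$-neighborhood of $T$. Let $Y_\rho$ be the space of points of $Y$ together with a smooth extension of $(x,y)$ to $T_\rho$, subject to two conditions. First, $y$ has the signs prescribed by (F1). Second, (F2) and the inequalities for $x$ in (F3) still hold for $W_k$ when its windows are replaced by their $\rho$-neighborhoods. The links in $X$ that restrict to a point of $Y_\rho$ form an open subset $X_\rho$. These subsets increase to $X$ as $\rho\to0$, so it suffices to show that $X_\rho$ is contractible.

\emph{Step 1: the map $X_\rho\to Y_\rho$ is a weak equivalence.} Take a point of $Y_\rho$, and extend $\gamma$ to an immersion of $S$ that satisfies (F1) and (F4) for $W_k$. By \eqref{eq.uv} and the last condition on $Y$, the function $z$ extends uniquely so that (H2) holds. We claim that the result always lies in $X_\rho$. Condition (H1) is clear and (H4) follows from (F3). It remains to check (H3), and (F4) for the other $W_i$.

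For a column $c$ of $D_k$, let $U_c\subset S$ be the union of its windows and of the gaps of its vertical edges. Then $\gamma$ is injective on $U_c$ by (F2)--(F4). The sets $U_c$ cover $\{y\geq0\}$, and the sets $u(U_c)$ are pairwise disjoint by (F3). So $(\gamma,z)$ is injective on $\{y\geq0\}$. The same argument with rows applies to $\{y\leq0\}$, and (H3) follows.

A column of $D_i$ is mapped into a column $c$ of $D_k$, and the gaps of its vertical edges lie in $U_c$. Let $p$ be one of its vertices, with image $r$. Then $B_p\subset B_r$, and the only points of $U_c$ that are mapped to $B_r$ are those of $I_r$. Among these, only the points of $I_p$ have their $x$-coordinate in $x(I_p)$. The same holds for rows, which proves (F4) for $W_i$.

Hence the fiber of $X_\rho\to Y_\rho$ is a product, over the columns and rows of $D_k$, of spaces of arc systems as in Lemma~\ref{lem.arcs}. The prescribed segments are the images of the arcs of $T_\rho\setminus T$. Each factor is contractible by (D3) and Remark~\ref{rem.unlinked}. When the point of $Y_\rho$ varies slightly, the boxes and the prescribed segments of a column or row are carried along by a continuous family of diffeomorphisms of the half-plane, by isotopy extension. So the map is a fiber bundle with contractible fibers.

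\emph{Step 2: the map $Y_\rho\to Y$ is a homotopy equivalence.} The conditions on the extension are open and convex, since the sign of $y'$ at a one-point window is dictated by (F1). They can be met by letting $x$ vary very little on $T_\rho\setminus T$. Now apply Lemma~\ref{lem.convex} and Remark~\ref{rem.seeley}.

\emph{Step 3: reduction to profiles and positions.} On an inner window $I_r$ with $\sigma_r\neq0$, we can write $y$ as a function of $x$. Identifying $x(I_r)$ affinely with $[0,1]$ in the direction of travel, we obtain the \emph{profile} $\varphi_r:[0,1]\to\R$. It is a smooth function with finitely many zeros, and with prescribed non-zero signs at $0$ and $1$. Let $\Phi$ be the space of all families $(\varphi_r)$ of such functions. The measure $\theta_r$ of the set $\{\varphi_r<0\}$ is a continuous function on $\Phi$.

Let $Y'$ be the space of pairs $(\varphi,\pi)$, where $\varphi\in\Phi$ and $\pi$ assigns a position $(u,v)\in\R^2$ to each mark, subject to the following conditions. We write $\Delta u$, $\Delta v$ and $\Delta x=\Delta u+\Delta v$ for the increments along the open arc between two consecutive marks.
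\begin{enumerate}
\item[(a)] If the arc lies in the gap of a vertical (resp.\ horizontal) edge of $D_0$, then $\Delta u=0$ (resp.\ $\Delta v=0$). If it is the interior of an inner window $I_r$, then $\Delta u=\theta_r\Delta x$.
\item[(b)] If the arc lies in an outer window $I_r$, then $\sigma_r\Delta x>0$.
\item[(c)] The inequalities (F3) hold at the endpoints of the windows of every $W_i$.
\end{enumerate}
By \eqref{eq.uv}, there is a forgetful map $Y\to Y'$. Since $u$, $v$ and $x$ are monotone on each window, (c) is equivalent to (F3).

To lift a point of $Y'$, we first choose $x$ on $T$, with the given values at the marks and the given signs of $x'$. The profiles then determine $y$ on the inner windows. We next extend $y$ to $T$, with the signs prescribed by (F1) and with simple zeros at the one-point windows. Finally, $z$ is determined by (H2), and it has the given values at the marks by (a). Both choices are governed by open convex conditions that can be met. So two applications of Lemma~\ref{lem.convex} show that $Y\to Y'$ is a homotopy equivalence.

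\emph{Step 4: the map $Y'\to\Phi$ is a homotopy equivalence.} Its fibers are convex, so it suffices to find a section. We draw the diagrams at successively smaller scales. Give all vertices of all $D_i$ integer coordinates, and let $\eta>0$ be small. For $r\in V(D_i)$, with images $r_j\in V(D_j)$ for $j\geq i$, put
\[
C(r):=\sum_{j=i}^k\eta^{k-j}(u_{r_j},v_{r_j}).
\]
We define preliminary positions $\pi_0$. The endpoints of an inner window $I_p$ are placed at $C(p)$. Any other mark $t$ is an endpoint of a window $I_r$ of some $W_i$, with $i\geq1$ and $\sigma_r\neq0$, and it lies in the gap of an edge $(p,p^+)$ of $D_0$. If this edge is vertical, we give $t$ the first coordinate of $C(p)$ and the second coordinate of
\[
C(r)\pm\tfrac13\sigma_r\eta^{k-i}(0,1).
\]
Here the minus sign is used for the initial point of $I_r$ and the plus sign for its final point. If the edge is horizontal, we interchange the roles of the coordinates.

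In the vertical case, $r$ lies in the same column as the image of $p$ in $D_i$. By (M2), the first coordinates of $C(p)$ and $C(r)$ therefore differ by $O(\eta^{k-i+1})$. Consequently, every endpoint $t$ of every window $I_r$ of $W_i$ satisfies
\begin{equation}\label{eq.scale}
\|\pi_0(t)-C(r)\|_1\leq\eta^{k-i}\bigl(\tfrac13+O(\eta)\bigr).
\end{equation}

By (M2), the centers $C(p)$ and $C(p^+)$ of a vertical edge have the same first coordinate, and similarly for horizontal edges. So $\pi_0$ satisfies (a). Suppose that (F3) asks for an inequality between two windows of $W_i$. Then (M2) shows that the corresponding inequality holds for their centers, with a margin of at least $\eta^{k-i}$. Thus (c) follows from \eqref{eq.scale}.

We claim that (b) holds, except that $\Delta x=0$ across the inner windows. Consider another arc between consecutive marks in $T$, and let $i\geq1$ be minimal such that it lies in a window $I_r$ of $W_i$. By (M3), $\sigma_r$ is the sign of the outer window around it. Each end of the arc is an endpoint of $I_r$ or of a window of $W_{i-1}$ inside $I_r$. If an endpoint of $I_r$ occurs, then $\sigma_r\Delta x\geq\eta^{k-i}(\frac13-O(\eta))$. Otherwise, the arc is the gap of an edge of $D_{i-1}$ that is collapsed to $r$. Then (M3) and \eqref{eq.scale} give $\sigma_r\Delta x\geq\eta^{k-i+1}(\frac13-O(\eta))$. This proves the claim.

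It remains to open up the inner windows. Consider the equations (a), together with $\Delta x=\sigma_r$ across each inner window $I_r$ of positive length. They prescribe $\Delta u$ along some of the arcs and $\Delta v$ along some of the arcs. Neither is prescribed along all arcs of a component, because each cycle of $D_0$ has edges of both types. So there is a solution $\pi_\theta$ that depends affinely on $(\theta_r)$. As the $\theta_r$ lie in $[0,1]$, a single small $\lambda>0$ makes $\pi_0+\lambda\pi_\theta$ satisfy (a)--(c) for all profiles. This is the required section.

\emph{Step 5: the space $\Phi$ is contractible.} Given a compact family of profiles, extend them continuously to compactly supported smooth functions on $\R$, and run the heat flow for a short time. This preserves the signs at $0$ and $1$ and makes the functions analytic at once. It is therefore a homotopy in $\Phi$. It ends in the subspace of analytic profiles, which is convex and non-empty.
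\end{proof}

Every chain of morphisms is induced by some $W_0\prec\dots\prec W_k$. Indeed, by Remark~\ref{rem.fibers}, we may place the outer windows first and then place the windows of each fiber, in order, inside the window of its image. Together with Remark~\ref{rem.unlinked}, this has the following consequence.

\begin{corollary}\label{cor.prediagram}
A prediagram that admits a morphism to a diagram is itself a diagram.
\end{corollary}

\subsection{Proof of the comparison}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Theorem~\ref{thm.rect} and Lemma~\ref{lem.resolution}, we have weak equivalences
\[
\Leg(S)/G\simeq\Leg(S)_{hG}\simeq(\cE_0)_{hG}\simeq\|X_\bullet\|_{hG}\simeq\|(X_\bullet)_{hG}\|.
\]
Recording the types of the frames gives a semisimplicial map from $(X_\bullet)_{hG}$ to the nerve of $\cG_\ell$. It suffices to show that its fiber over each chain $D_0\to\dots\to D_k$ is contractible.

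The chain determines the cyclic order of the marks. So $G$ acts transitively, with local sections, on the space of all $W_0\prec\dots\prec W_k$ that induce it. The stabilizer $H$ consists of the diffeomorphisms that fix all marks. It is contractible, since there is a mark on every component. The part of $X_k$ over the chain is therefore $G\times_HX$, with $X$ as in Proposition~\ref{prop.realize}. Its homotopy orbit space is $X_{hH}$, which is contractible.
\end{proof}

\begin{remark}
A grid diagram $D$ is traced out by a rectangular link for which $y$ has only simple zeros and $x$ has only non-degenerate critical points, located at the northeast and southwest corners. The nearby links in $\cE_\varepsilon$ have fronts that arise from $D$ by turning these corners into cusps, rounding the others, and rotating clockwise by $45^\circ$. So the equivalence of Theorem~\ref{thm.main} assigns to $D$ its usual Legendrian link, in the convention of \cite{OST}.
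\end{remark}

\section{The grid complex}\label{sec.cells}

We now derive Theorem~\ref{thm.B} from Theorem~\ref{thm.A}.

\subsection{Weighted diagrams}

\begin{definition}
A \emph{weighted diagram} is a diagram with a positive integer $m_p$ for each vertex, which is odd at corners, even at straight vertices, and equal to $1$ precisely when $\sigma_p=0$. A morphism of weighted diagrams is a morphism $f$ of diagrams such that $\sum_{f(p)=r}m_p\leq m_r$ for all $r$. We write $\cG^w$ for the resulting category. The \emph{dimension} of a weighted diagram is
\[
\dim D:=\textstyle\sum_pm_p-\#\{\text{rows}\}-\#\{\text{columns}\}.
\]
\end{definition}

\begin{notation}\label{not.runs}
A \emph{vertical run} is a component of the graph that remains after deleting the horizontal edges. It may be a single vertex. Horizontal runs are defined similarly. By (D1), there are $\#V(D)$ runs in total. Each column is a union of vertical runs, and each row is a union of horizontal runs. Hence
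\[
\dim D=e(D)+j(D),\qquad e(D):=\textstyle\sum_p(m_p-1),
\]
where $j(D):=\#V(D)-\#\{\text{rows}\}-\#\{\text{columns}\}\geq0$ counts the coincidences between runs.
\end{notation}

\begin{example}\label{ex.low}
The weighted diagrams of dimension $0$ are the grid diagrams. There are two kinds of weighted diagrams of dimension $1$, and each receives exactly two morphisms from grid diagrams.
\begin{itemize}
\item Suppose that $(e,j)=(0,1)$. Then one row or column contains two edges, which are disjoint or nested. They can be separated in two ways, and the results differ by a \emph{commutation}.
\item Suppose that $(e,j)=(1,0)$. Then there is one vertex $p$ of weight $2$. We can delete it, or we can replace it by an edge of direction $\sigma_p$ between two adjacent rows or columns. The second result is a \emph{stabilization} of the first.
\end{itemize}
Explicitly, a stabilization replaces a vertical edge from height $a$ to $b$ by edges from $a$ to $c$ and from $c$ to $b$ in adjacent columns, where $c$ is a new row. The second column lies to the right of the first precisely when $(a,c,b)$ is cyclically increasing; see Remark~\ref{rem.sign}. There is a transposed move for horizontal edges. If $c$ is adjacent to $a$ or $b$, these are the stabilizations of types NW and SE in \cite{OST}.
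\end{example}

\begin{theorem}\label{thm.cells}
The space $\cL$ is weakly equivalent to a CW complex with one $d$-cell for every weighted diagram of dimension $d$. Its $1$-skeleton is the graph of grid diagrams, commutations and stabilizations.
\end{theorem}

For a weighted diagram $D$, let $\partial D$ be the full subcategory of the slice $\cG^w/D$ on all objects except $\id_D$. The theorem will follow from the next three statements.

\begin{lemma}\label{lem.forget}
The forgetful functor $U:\cG^w\to\cG$ is a weak equivalence.
\end{lemma}
\begin{proof}
The fiber over a diagram $D$ is the poset of its weightings, which has a least element. For an object $f:U(D')\to D$ of $U/D$, there is a least weighting of $D$ that makes $f$ a morphism of weighted diagrams. Here we use that a vertex of sign $0$ has a single preimage, of sign $0$. This defines a left adjoint to the inclusion of the fiber into $U/D$. So $U/D$ is contractible, and Quillen's Theorem~A \cite{Qui} applies.
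\end{proof}

\begin{lemma}\label{lem.direct}
Every non-identity morphism $f:D'\to D$ in $\cG^w$ satisfies $\dim D'<\dim D$.
\end{lemma}
\begin{proof}
Suppose that $n$ vertices of $D$ lie outside the image. Each of them is straight, so it has weight at least $2$. By (M1), it shares either its row or its column with a vertex in the image. Thus the total weight grows by at least $2n$, while by (M2) the number of rows and columns grows by at most $n$. So $\dim D\geq\dim D'+n$. If the dimensions are equal, then $f$ is surjective, preserves the total weight, and merges no rows or columns. It is then injective as well, and hence the identity.
\end{proof}

\begin{proposition}\label{prop.sphere}
If $\dim D=d$, then $\partial D$ is weakly equivalent to $S^{d-1}$.
\end{proposition}

\subsection{Staircases and polynomials}

To prove Proposition~\ref{prop.sphere}, we first consider the ways in which vertices can split into staircases, without regard to the order of rows and columns.

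\begin{definition}
For $m\geq1$, let $\Pat(m)$ be the following category. Its objects are the possibly empty sequences $(n_1,\dots,n_a)$ of positive integers such that $m-\sum n_i$ is even and non-negative. A morphism to $(n'_1,\dots,n'_b)$ is a weakly increasing map $\phi:\{1,\dots,a\}\to\{1,\dots,b\}$ such that $n'_h-\sum_{\phi(i)=h}n_i$ is even and non-negative for every $h$. The sequence $(m)$ is terminal, and it admits no morphism to any other object.

For a weighted diagram $D$, we put $\Pat_D:=\prod_{r\in V(D)}\Pat(m_r)$ and call its objects \emph{patterns}. The full subcategory of non-terminal patterns is denoted by $\partial\Pat_D$.
\end{definition}

\begin{lemma}\label{lem.patterns}
The category $\partial\Pat_D$ is weakly equivalent to $S^{e(D)-1}$.
\end{lemma}
\begin{proof}
Let $Q$ be the space of families $(P_r)_{r\in V(D)}$ of real monic polynomials, with $\deg P_r=m_r$, in which not every $P_r$ is a power of a linear polynomial. Translating the roots of each $P_r$ to have sum zero shows that $Q\cong\R^{V(D)}\times(\R^{e(D)}\setminus0)$.

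A \emph{disc system} for a point of $Q$ consists, for each $r$, of finitely many disjoint closed discs in $\mathbb{C}$ with real centers. They must cover the real roots of $P_r$, and each must contain a root of $P_r$ and have none on its boundary. Counting the roots in the discs with multiplicity, from left to right, gives a pattern, which we require to be non-terminal. Write $W\prec W'$ if, for each $r$, every disc of $W$ lies in the interior of a disc of $W'$. This induces a morphism of patterns, as non-real roots come in conjugate pairs. Disc systems persist under perturbation, and small discs around the real roots provide lower bounds. By Lemma~\ref{lem.flag}, the semisimplicial space $Q_\bullet$ of chains of disc systems satisfies $\|Q_\bullet\|\simeq Q$.

Fix a chain in $\partial\Pat_D$. The nested families of discs that are arranged according to this chain form a non-empty convex set, since a disc is determined by its real diameter. The part of $Q_k$ over the chain is a fiber bundle over this set. A point of the fiber is given by the roots, whose number in each region between the circles is prescribed. In a disc of the first system, they form a conjugation invariant multiset, which can be contracted radially. All other roots are non-real. They form points in symmetric powers of the upper halves of the regions, and these halves are contractible. So the fiber is contractible, and $Q_\bullet$ is levelwise weakly equivalent to the nerve of $\partial\Pat_D$.
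\end{proof}

Listing the weights in the fibers of a morphism to $D$ defines a functor
\[
\pi:\cG^w/D\to\Pat_D,
\]
by Remark~\ref{rem.fibers}. Let $A(D)\subset\partial D$ be the preimage of $\partial\Pat_D$.

\begin{lemma}\label{lem.orders}
The functor $\pi:A(D)\to\partial\Pat_D$ is a weak equivalence.
\end{lemma}
\begin{proof}
Let $c=(D'\to D)$ be an object of $\cG^w/D$, and let $\phi:q\to\pi(c)$ be a morphism of patterns. Write $R(c,\phi)$ for the category of morphisms $c_1\to c$ over $\phi$, with the morphisms over $\id_q$ between them. We claim that it is contractible.

The pattern $q$ determines the vertex set $V_1$ of $c_1$ with its permutation, weights and signs. It also determines the types of the edges, since these change exactly at the vertices of odd weight. The morphism $\phi$ determines the map $f:V_1\to V(D')$. Only the positions remain to be chosen. Let $E$ be the vector space of maps $(u,v):V_1\to\R^2$ for which $u$ is constant on vertical edges and $v$ on horizontal edges. Let $\Omega\subset E$ be the open convex subset on which:
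\begin{itemize}
\item $u_{f(p)}<u_{f(p')}$ implies $u_p<u_{p'}$, and likewise for $v$,
\item $u+v$ has an increment of sign $\sigma_r$ along every edge that $f$ collapses to $r$.
\end{itemize}
A point of $\Omega$ is injective on $V_1$. It defines a prediagram for which $f$ is a morphism, and this is a diagram by Corollary~\ref{cor.prediagram}. Hence $R(c,\phi)$ is the poset of faces in $\Omega$ of the arrangement given by the equations $u_p=u_{p'}$ and $v_p=v_{p'}$.

The set $\Omega$ is non-empty. Indeed, each cycle has non-collapsed edges of both types, so there is a vector in $E$ for which $u+v$ has increment $\sigma_r$ along every edge collapsed to $r$. Adding a small positive multiple of it to $p\mapsto(u_{f(p)},v_{f(p)})$ gives a point of $\Omega$. The claim now follows from Lemma~\ref{lem.faces}.

Let $q$ be a non-terminal pattern. The fiber $\pi^{-1}(q)$ is of the form $R(\id_D,\phi)$, so it is contractible. Consider its inclusion into the comma category $q/\pi$, formed for the functor in the statement. The slices of this inclusion are the categories $R(c,\phi)$. By Theorem~A of \cite{Qui}, it follows that $q/\pi$ is contractible. A second application of that theorem finishes the proof.
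\end{proof}

\subsection{Proof of the cell decomposition}

\begin{proof}[Proof of Proposition~\ref{prop.sphere}]
Let $\Sigma\subset\partial D$ be the full subcategory of objects with terminal pattern. Such an object $D_s\to D$ has the same vertices and weights as $D$, with some coincident runs separated. In the notation of the previous proof, $\Sigma$ is obtained from $R(\id_D,\id)$ by removing the face of $D$ itself. In this case, the dimension of $E$ is the number of runs. The removed face is the intersection of $\Omega$ with a linear subspace, whose dimension is the number of rows and columns. Its complement in the open convex set $\Omega$ is thus homotopy equivalent to $S^{j(D)-1}$. By Lemma~\ref{lem.faces}, we obtain $B\Sigma\simeq S^{j(D)-1}$.

Every object of $\partial D$ lies in $A(D)$ or in $\Sigma$, and there are no morphisms from $\Sigma$ to $A(D)$. Hence $B(\partial D)$ is the homotopy pushout of
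\[
BA(D)\longleftarrow\operatorname*{hocolim}_{s\in\Sigma}B\bigl(A(D)/s\bigr)\longrightarrow B\Sigma.
\]
We have $A(D)/s=A(D_s)$ and $\Pat_{D_s}=\Pat_D$. So Lemma~\ref{lem.orders}, applied to $D$ and to each $D_s$, shows that $\pi$ induces a weak equivalence from this span to
\[
B(\partial\Pat_D)\longleftarrow B(\partial\Pat_D)\times B\Sigma\longrightarrow B\Sigma.
\]
By Lemma~\ref{lem.patterns}, the homotopy pushout is the join $S^{e(D)-1}*S^{j(D)-1}=S^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cells}]
By Theorem~\ref{thm.main} and Lemma~\ref{lem.forget}, we have $\cL\simeq B\cG^w$. Let $\cG^w_{\leq d}$ be the full subcategory of weighted diagrams of dimension at most $d$. By Lemma~\ref{lem.direct}, a non-degenerate simplex of its nerve can contain a diagram of dimension $d$ only as its last vertex. Thus $B\cG^w_{\leq d}$ is obtained from $B\cG^w_{\leq d-1}$ by attaching a cone on $B(\partial D)$ for each $D$ of dimension $d$. By Proposition~\ref{prop.sphere}, these cones can inductively be replaced by $d$-cells without changing the homotopy type. For $d\leq1$ they are already cells, and Example~\ref{ex.low} identifies the resulting graph.
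\end{proof}

\section{Application: relations between grid moves}\label{sec.relations}

We conclude by making the $2$-skeleton explicit.

\begin{theorem}\label{thm.relations}
The fundamental groupoid of $\cL$ is equivalent to the groupoid whose objects are the oriented planar grid diagrams, and which is generated by the commutations and stabilizations of Example~\ref{ex.low}, subject to one relation for each weighted diagram $D$ of dimension $2$. These diagrams and their relations are as follows.

If all weights are $1$:
\begin{enumerate}
\item Two of the rows and columns contain two edges each. The two commutations commute.
\item One row or column contains three edges. Their commutations satisfy the braid relation.
\end{enumerate}

If one vertex $p$ has weight $2$, the others have weight $1$, and two runs are collinear:
\begin{enumerate}
\setcounter{enumi}{2}
\item Neither run contains $p$. The stabilization and the commutation commute.
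\item One run is $\{p\}$ and the other is an edge $e$. The stabilizations that create the new short edge on the two sides of $e$ differ by its commutation with $e$.
\item One run consists of the two edges at $p$ and the other is an edge $e$. Commuting with $e$ and then stabilizing equals stabilizing and then commuting both halves with $e$.
\end{enumerate}

If two vertices have weight $2$, the others have weight $1$, and no runs are collinear:
\begin{enumerate}
\setcounter{enumi}{5}
\item They lie on no common run, or have equal signs. The two stabilizations commute.
\item They lie on a common run and have opposite signs. The two orders of stabilizing differ by the commutation of the first and last of the three pieces of the run.
\end{enumerate}

If one corner has weight $3$, the others have weight $1$, and no runs are collinear:
\begin{enumerate}
\setcounter{enumi}{7}
\item A staircase with three corners arises by stabilizing either edge at this corner. These two stabilizations are equal.
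\end{enumerate}
\end{theorem}
\begin{proof}
The fundamental groupoid of the complex in Theorem~\ref{thm.cells} is generated by its edges, with one relation for each $2$-cell. Let $\dim D=2$. Then $B(\partial D)$ is a subdivided graph, whose vertices and edges are the morphisms to $D$ from weighted diagrams of dimension $0$ and $1$. By Proposition~\ref{prop.sphere}, it is connected and contains a single cycle, and the $2$-cell is attached along the image of this cycle.

By Notation~\ref{not.runs}, the pair $(e(D),j(D))$ is $(0,2)$, $(1,1)$ or $(2,0)$. This gives cases (1)--(2), (3)--(5) and (6)--(8) respectively. As in the proof of Lemma~\ref{lem.orders}, a vertex of the graph is given by a pattern with all entries equal to $1$, together with a compatible ordering of the runs that come from a common row or column.

In (1), (3) and (6), there are two independent binary choices, so the graph is a square. In (2), the six orderings of three edges form a hexagon. In (4), there is one vertex where $p$ is deleted and there are two where it becomes an edge, which gives a triangle. In (5), the edge $e$ has two positions when $p$ is deleted and three when the run is split, which gives a pentagon. In (7), splitting the run at both vertices leaves its first and last pieces on the same side of the middle piece, in either order. This gives a pentagon as well. In (8), the vertices are the patterns $(1)$ and $(1,1,1)$, and they are joined by the two edges $(2,1)$ and $(1,2)$. Reading off the moves along these polygons yields the stated relations.
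\end{proof}

\begin{example}
Morphisms never decrease the total weight. So the weighted diagrams of total weight at most $2n$ span a finite subcomplex of $B\cG^w$, whose grid diagrams are those of size at most $n$, and these subcomplexes exhaust $B\cG^w$.

For $n=3$, consider the component that contains the two oriented squares. It contains six grid diagrams of size $3$, namely four L-shaped ones and two figure eights. There are $24$ stabilizations and $16$ relations, all of type (8). Each L-shaped diagram is joined to one square by four edges, which are identified by three relations. Each figure eight is joined to each square by two edges, which are identified by one relation. This component is therefore homotopy equivalent to a circle.
\end{example}

\end{document}
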